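\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Set{\operatorname{\bf Set}}
\newcommand\cc{\mathcal{C}}
\newcommand\cd{\mathcal{D}}
\newcommand\cv{\mathcal{V}}
\newcommand\ratls{\mathbb{Q}}
\newcommand\ints{\mathbb{Z}}
\newcommand\gen[1]{\langle #1\rangle}


\begin{document}
\title{Varieties with enough pure injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finitely generated varieties with a Taylor term, and which presheaf categories, have enough pure injectives. For the varieties, the answer is a decidable condition on congruences, and it implies that every algebra is a pure subalgebra of a product of finite algebras. For presheaves, it is a form of linearity up to endomorphisms, which is strictly weaker than cofibrant generation of pure monomorphisms.
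\end{abstract}

\maketitle

\section{Introduction}

An algebra is pure injective, or \emph{equationally compact}, if a system of equations with parameters in it is solvable as soon as all its finite subsystems are. The notion comes from abelian group theory, and was extended to general algebras in \cite{My} and \cite{We}. Much of its usefulness for modules rests on the fact that there are \emph{enough} pure injectives: every module embeds purely into one. The same is true in all locally finitely presentable additive categories \cite{He}, where pure monomorphisms are even cofibrantly generated, by a theorem of Lieberman, Positselski, Rosick\'y and Vasey \cite{LPRV}. Without additivity it can fail, and the problem of deciding which varieties have enough pure injectives goes back to Taylor \cite{T1,T2} and to Banaschewski and Nelson \cite{BN}. Their work reformulates the property as a bound on the size of pure essential extensions, and as a Ramsey-type condition on positive-primitive formulas.

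Structural answers have been available only in particular cases. There are enough pure injectives among mono-unary algebras \cite{Wen}, among $G$-sets \cite{Ba}, and in varieties generated by a quasi-primal algebra \cite{T3}. There are not enough among semilattices \cite{Ne} or oriented multigraphs \cite{BR}. Recently, Cox, Feigert, Kamsma, Mazari-Armida and Rosick\'y \cite{CFKMR} proved that pure monomorphisms in a presheaf category $\Set^\cc$ are cofibrantly generated precisely when $\cc$ is locally linearly preordered, which gives a sufficient condition for having enough pure injectives. In this paper we solve the problem for two large classes of varieties.

The first consists of the varieties that are generated by a finite algebra and have a Taylor term. It contains all finitely generated congruence modular varieties, hence those generated by a finite group, loop, ring, or lattice with additional operations. We show (Theorem~\ref{main}) that such a variety has enough pure injectives if and only if it is congruence permutable and, in each of its finite subdirectly irreducible algebras, the centralizer of the monolith is abelian, is comparable with every congruence, and has above it a chain of congruences with no abelian interval. In that case every algebra is a pure subalgebra of a product of finite algebras, as Taylor proved in the quasi-primal case. The condition is decidable. It has also been met before, for quite different reasons: it is the structural part of Idziak's description \cite{I2} of the congruence modular varieties whose finite members have a decidable first-order theory. In particular, a finitely generated congruence distributive variety of finite signature has enough pure injectives exactly when the theory of its finite members is decidable.

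The second class consists of all presheaf categories, that is, of all varieties of many-sorted unary algebras defined by a small category; it includes the acts over any monoid. We show (Theorem~\ref{presheaf}) that $\Set^\cc$ has enough pure injectives if and only if the linearity condition of \cite{CFKMR} holds up to endomorphisms of finitely presentable presheaves. When all morphisms of $\cc$ are monic, this is equivalent to cofibrant generation of pure monomorphisms. In general it is not, and a monoid with four elements separates the two properties.

In both settings the obstructions come from an observation of Taylor: if there are enough pure injectives, a positive-primitive relation that holds along a long sequence must relate some element to itself. For the converse implications we cannot rely on effective unions, either directly as in \cite{BR} or in a representation category as in \cite{LPRV}, since they would yield cofibrant generation. Instead, we decompose finite algebras into fibre products along a tree, and we analyse indiscernible sequences in presheaves. We do not obtain a classification of arbitrary varieties, although the necessary conditions apply to every locally finite subvariety with a Taylor term. The last section works out some examples.

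\section{Preliminaries}

Varieties are finitary. They are one-sorted, except that the statements up to Lemma~\ref{essential} also apply to many-sorted ones. A \emph{pp-formula} is an existentially quantified finite conjunction of equations. A homomorphism $A\to B$ is \emph{pure} if every finite system of equations with parameters in $A$ that becomes solvable in $B$ is solvable in $A$. Pure homomorphisms are monic. They are closed under composition, directed colimits and pushouts, and $f$ is pure whenever $gf$ is (see \cite[Section~2]{LPRV}). An algebra is \emph{pure injective} if it is injective with respect to pure monomorphisms. By stability under pushouts, it suffices that every pure monomorphism out of it split. Finite algebras, and hence their products, are pure injective.

A \emph{loop} of a formula $\psi(y,z)$ in an algebra is a tuple $b$ satisfying $\psi(b,b)$. The next two lemmas are due to Taylor \cite{T1,T2} and to Banaschewski and Nelson \cite{BN}. We include their short proofs.

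\begin{lemma}\label{loop}
Let $\cv$ have enough pure injectives, and let $\psi(x,y,z)$ be a pp-formula, where $y$ and $z$ are tuples of the same length and sorts. There is $n$ with the following property: if $c,b_1,\dots,b_n$ are tuples in $A\in\cv$ and $\psi(c,b_i,b_j)$ holds for all $i<j$, then $\psi(c,y,z)$ has a loop in $A$.
\end{lemma}
\begin{proof}
Otherwise, an ultraproduct of counterexamples is an algebra $A$, with a tuple $c$, that has such sequences of every finite length but no loop. Let $A\to H$ be pure, with $H$ pure injective. By compactness, some elementary extension $A'$ of $A$ contains such a sequence with more terms than there are tuples in $H$. The map $A\to H$ extends to $A'$, and the extension identifies two terms of the sequence. So there is a loop in $H$, and by purity in $A$.
\end{proof}

\begin{rem}\label{stretch}
Let $\cv$ be a subvariety of a variety with enough pure injectives. The conclusion of Lemma~\ref{loop} clearly holds in $\cv$.

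(1) Suppose that we have algebras $T_n\in\cv$ for $n\geq4$, with $T_4$ finitely presentable, and tuples $c,y_1,\dots,y_n$ in each $T_n$. Suppose that whenever $1<i<j<n$, some homomorphism $T_4\to T_n$ sends $(c,y_1,y_2,y_3,y_4)$ to $(c,y_1,y_i,y_j,y_n)$. The existence of a homomorphism out of $T_4$ with finitely many prescribed values is expressed by a pp-formula. Hence, for some $n$, there is $h:T_4\to T_n$ with
$$
h(c)=c,\qquad h(y_1)=y_1,\qquad h(y_4)=y_n,\qquad h(y_2)=h(y_3).
$$

(2) $\cv$ is \emph{residually small}: its subdirectly irreducible algebras have bounded cardinality. Indeed, by \cite{T2} a variety is residually small if and only if each of its algebras embeds into a pure injective one.
\end{rem}

A pure extension $K\subseteq B$ is \emph{pure essential} if $K\to B/\theta$ is not pure for any congruence $\theta\neq0$.

\begin{lemma}\label{essential}
{\rm(1)} If the pure essential extensions of $K$ have bounded cardinality, then $K$ embeds purely into a pure injective algebra.

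{\rm(2)} Let $K\subseteq B$ be pure essential and let $b\neq b'$ be elements of $B$ of the same sort. Then $(b,b')$ satisfies a pp-formula with parameters in $K$ that has no loop in $B$.
\end{lemma}
\begin{proof}
(1) The union of a chain of pure essential extensions is pure essential. So there is one, say $B$, that does not embed properly over $K$ into another. Let $B\to C$ be pure. By Zorn's lemma, $C$ has a quotient $C'$ that is pure essential over $K$. The map $B\to C'$ is injective, as $B$ is pure essential, and is therefore bijective. Thus $B\to C$ splits.

(2) Present $B$ over $K$ by generators and relations, with generators $y,z$ standing for $b,b'$. Some finite system over $K$ is unsolvable in $B$ and becomes solvable on adding the relation $y=z$. Only finitely many other relations are needed for this. Take their conjunction and quantify existentially the generators other than $y,z$.
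\end{proof}

We call a formula as in (2) a \emph{separating formula} for $(b,b')$. It remains to recall what we need from commutator theory and from tame congruence theory. Polynomials of an algebra are terms with parameters in it.

\begin{rem}\label{comm}
Let $\cv$ be congruence modular. The following facts can be found in \cite[Chapters 4--6 and Theorems 10.14, 10.15]{FM}.

(1) The commutator $[\alpha,\beta]$ of congruences is symmetric, lies below $\alpha\wedge\beta$, and distributes over joins. For a surjective homomorphism $h$ we have $h[\alpha,\beta]=[h\alpha,h\beta]$, where $h\alpha$ is the congruence generated by the image of $\alpha$. A congruence $\alpha$ is \emph{abelian} if $[\alpha,\alpha]=0$, and an interval $\gamma<\gamma'$ is \emph{abelian} if $[\gamma',\gamma']\leq\gamma$. The \emph{centralizer} $(\gamma:\gamma')$ is the largest $\alpha$ with $[\alpha,\gamma']\leq\gamma$. Perspective intervals have the same centralizer.

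(2) There is a \emph{difference term} $d$. It satisfies $d(x,x,y)=y$, and if $\alpha$ is abelian, then each $\alpha$-class, with any choice of zero, is an abelian group in which $d(x,y,z)=x-y+z$. Every polynomial is affine on each product of $\alpha$-classes, and $\alpha$ permutes with all congruences.

(3) The \emph{monolith} $\mu$ of a subdirectly irreducible algebra is its least nonzero congruence. If $\cv$ is residually small, then $(0:\mu)$ is always abelian. Conversely, if $\cv$ is generated by a finite algebra and $(0:\mu)$ is abelian in all its finite subdirectly irreducible members, then these have bounded size. The bound is computable from the size of the generating algebra, and in a finite signature it is decidable whether this case occurs.
\end{rem}

For a meet irreducible congruence $\delta\neq1$ of a finite algebra, with upper cover $\delta^*$, we write $\nu_\delta=(\delta:\delta^*)$. Thus $\nu_\delta/\delta$ is the centralizer of the monolith of the quotient by $\delta$. The letter $\delta$ is reserved for such congruences.

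\begin{rem}\label{tct}
A variety has a \emph{Taylor term} if it has idempotent terms satisfying some identities that cannot be satisfied by projections. All congruence modular varieties do. Let $\cv$ be locally finite.

(1) $\cv$ has a Taylor term if and only if it omits type $\mathbf 1$ \cite[Theorem~9.6]{HM}.

(2) If $\cv$ omits types $\mathbf 1$ and $\mathbf 5$ and is residually small, then it is congruence modular \cite[Theorem~10.4]{HM}.

(3) If $\cv$ admits type $\mathbf 5$, then some finite $S\in\cv$ has a congruence $\mu$, a unary polynomial $e=e^2$, a binary polynomial $\wedge$ and a two-element subset $N=\{0,1\}$ with the following properties \cite[Chapters 4 and 5, in particular Lemma~4.15]{HM}. The set $N$ is the intersection of $e(S)$ with a $\mu$-class; the polynomial $\wedge$ is the meet on $N$, and $x\wedge1=x$ for all $x\in e(S)$; and every polynomial mapping $N^k$ into $N$ restricts there to a constant or a meet of variables.
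\end{rem}

\section{Finitely generated varieties}

\begin{defi}\label{quasilinear}
A congruence $\pi$ of a finite algebra in a congruence modular variety is \emph{linear} if the congruences $\geq\pi$ form a chain containing no abelian interval. A finite subdirectly irreducible algebra is \emph{quasilinear} if the centralizer of its monolith is abelian, linear, and comparable with every congruence.
\end{defi}

We begin with the necessary conditions. Up to and including Proposition~\ref{necessary}, $\cv$ is a locally finite variety with a Taylor term that is contained in a variety with enough pure injectives. Note that its finite algebras are finitely presentable. The first step extends Nelson's result \cite{Ne} on semilattices.

\begin{lemma}\label{modular}
$\cv$ is congruence modular.
\end{lemma}
\begin{proof}
By Remarks~\ref{stretch}(2) and~\ref{tct}, it suffices to exclude an algebra $S$ as in \ref{tct}(3). Let $D=\{0,\dots,2n+3\}$ and $X=D\sqcup\{p,q\}$, and identify the subsets of $X$ with the elements of $N^X$. Let $T\leq S^X$ be generated by the constant functions, by $D$, and by
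$$
u_i=\{0,\dots,2i\}\cup\{p\},\quad v_i=\{0,\dots,2i+1\}\cup\{q\}\qquad(0\leq i\leq n+1).
$$
An element of $T\cap N^X$ is obtained by applying to these sets a polynomial of the form $ef$. This polynomial maps $N^k$ into $e(S)$ and into a single $\mu$-class, hence into $N$. So the element is $\emptyset$, $X$, or an intersection of the listed sets.

Let $\psi((u,v),(u',v'))$ be the conjunction of the equations
\begin{gather*}
e(u)=u,\quad u\wedge u_0=u_0,\quad u\wedge u_{n+1}=u,\quad (u\wedge D)\wedge v'=u\wedge D,\\
e(v)=v,\quad v\wedge v_0=v_0,\quad v\wedge v_{n+1}=v,\quad (v\wedge D)\wedge u'=v\wedge D.
\end{gather*}
Apart from the values of its parameters, $\psi$ does not depend on $n$. It holds for $((u_i,v_i),(u_j,v_j))$ whenever $i<j$, so for large $n$ it has a loop $(u,v)$ in $T$. Modulo $\mu$ we have $u=u\wedge1\equiv u\wedge u_0=u_0$ in each coordinate, whence $u\in N^X$. Since $u$ contains $p$ but not $q$, it is some $u_i$. Likewise $v$ is some $v_j$. But the last equations give $u\cap D=v\cap D$, which is impossible by parity.
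\end{proof}

We will use the following case of the modular version of J\'onsson's lemma (cf.\ \cite[Theorem~10.1]{FM}).

\begin{lemma}\label{jonsson}
Let $S\in\cv$ and $X$ be finite, let $T\leq S^X$ contain the constant functions, and let $r:T\to S$ be a homomorphism sending each constant function to its value. For every $\delta$ there is $z\in X$ such that $r(t)\equiv t(z)$ modulo $\nu_\delta$ for all $t\in T$.
\end{lemma}
\begin{proof}
Let $\eta_1,\dots,\eta_k$ be the kernels of the projections of $T$, and let $\bar\eta_z$ be their images under the surjection $T\to S\to S/\delta$. The iterated commutator $[\eta_1,[\eta_2,\dots[\eta_k,1]]]$ is below every $\eta_z$, so it vanishes, and so does its image. If no $\bar\eta_z$ centralized the monolith of $S/\delta$, this image would contain the monolith. Hence $r\eta_z\leq\nu_\delta$ for some $z$. Finally, $t$ is $\eta_z$-related to the constant function with value $t(z)$.
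\end{proof}

\begin{lemma}\label{path}
Let $\alpha,\beta$ be congruences of a finite $S\in\cv$, let $\theta=\alpha\vee\beta\subseteq S^2$, and let $a,b:\theta\to S$ be the two projections. There are maps $f_0,\dots,f_m:\theta\to S$, with $m\geq1$, such that:
\begin{enumerate}
\item $f_{i-1}\equiv f_i$ modulo $\alpha$ for odd $i$, and modulo $\beta$ for even $i$;
\item modulo each $\nu_\delta$, we have $f_0\equiv a$ and $f_m\equiv b$, and every $f_i$ is congruent to $a$ or to $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an even $\ell>0$ and maps $a=g_0,g_1,\dots,g_\ell=b$ that satisfy (1). Let $T_n$ be the algebra of all functions $t:\{0,\dots,n\ell\}\to S$ such that $t(x-1)\equiv t(x)$ modulo $\alpha$ for odd $x$ and modulo $\beta$ for even $x$. Call $\{(i-1)\ell,\dots,i\ell\}$ the $i$th block. Define a $\theta$-indexed tuple $y_i$ in $T_n$ by letting $y_i(x)$ be $a$ before the $i$th block, run through $g_0,\dots,g_\ell$ on it, and be $b$ after it. Let $c$ list the constant functions.

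For $1<i<j<n$, consider the monotone map $\{0,\dots,n\ell\}\to\{0,\dots,4\ell\}$ that translates the blocks $1,i,j,n$ onto the blocks $1,2,3,4$ and is constant on each other block. It induces a homomorphism $T_4\to T_n$ as required in Remark~\ref{stretch}(1). Take $h:T_4\to T_n$ as provided there, and put $m=n\ell$ and $f_x=h(y_2)(x)=h(y_3)(x)$. Then (1) holds.

Fix $\delta$ and $x$. By Lemma~\ref{jonsson}, there is $z$ such that
$$
(y_1(x),f_x,f_x,y_n(x))\equiv(y_1(z),y_2(z),y_3(z),y_4(z))\pmod{\nu_\delta}.
$$
If $z\leq2\ell$, this gives $f_x\equiv a\equiv y_n(x)$. If $z\geq2\ell$, it gives $f_x\equiv b\equiv y_1(x)$. As $y_1(0)=a$ and $y_n(m)=b$, all of (2) follows.
\end{proof}

\begin{propo}\label{permutable}
$\cv$ is congruence permutable.
\end{propo}
\begin{proof}
Let $S\in\cv$ be finite and let $\rho$ be the meet of all $\nu_\delta$. By Remark~\ref{comm}(3), $[\rho,\rho]\leq\delta$ for all $\delta$, so $\rho$ is abelian. We claim that $\alpha\vee\beta=\alpha\circ\beta$ whenever $\alpha,\beta\geq\rho$.

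Use the notation of Lemma~\ref{path}. Let $\cd$ be the set of those $\nu_\delta$ that do not contain $\theta$, and let $X_i$ consist of the $\nu\in\cd$ modulo which $f_i\equiv b$. Then $X_0=\emptyset$ and $X_m=\cd$, so the sets $Y_i=X_i\setminus X_{i-1}$ cover $\cd$. For $Y\subseteq\cd$, a \emph{$Y$-mixture} of a pair $(s,t)\in\theta$ is an element of the same $\theta$-class that is congruent to $t$ modulo each $\nu\in Y$ and to $s$ modulo each $\nu\in\cd\setminus Y$. The sets $Y$ for which every pair has a $Y$-mixture are closed under complements (exchange $s$ and $t$) and unions (mix twice). They include the $X_i$, as $f_i(s,t)$ shows, and therefore the $Y_i$.

If $(s,t)\in\theta$ and $s\equiv t$ modulo all $\nu\in\cd\setminus Y_i$, then $f_{i-1}(s,t)\equiv s$ and $f_i(s,t)\equiv t$ modulo $\rho$. Hence $(s,t)$ lies in $\alpha$ if $i$ is odd, and in $\beta$ if $i$ is even. Now let $(s,t)\in\theta$ be arbitrary. Starting from $w=s$, replace $w$ repeatedly by a $Y_i$-mixture of $(w,t)$, first for all odd $i$ and then for all even $i$. We make a series of $\alpha$-steps, then a series of $\beta$-steps, and arrive in the $\rho$-class of $t$. This proves the claim.

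Let $S$ be free on $x,y,z$, and let $\alpha_0,\beta_0$ be generated by $(y,z)$ and $(x,y)$, respectively. Since $\rho$ permutes with all congruences, the claim applied to $\alpha_0\vee\rho$ and $\beta_0\vee\rho$ gives $(x,z)\in\alpha_0\circ\rho\circ\beta_0$. So there is a term $s$ such that $s(x,y,y)=x$, while $s(x,x,z)$ and $z$ are related by an abelian congruence of the free algebra $S/\beta_0$ on $x,z$. The term
$$
p(x,y,z)=d\bigl(z,\,s(y,y,z),\,s(x,y,z)\bigr)
$$
then satisfies Mal'tsev's identities $p(x,y,y)=x$ and $p(x,x,z)=z$.
\end{proof}

\begin{propo}\label{necessary}
Every finite subdirectly irreducible $S\in\cv$ is quasilinear.
\end{propo}
\begin{proof}
The centralizer $\nu$ of the monolith is abelian by Remark~\ref{comm}(3). Given $\alpha,\beta\geq\nu$, Lemma~\ref{path} yields $i$ with $f_{i-1}\equiv a$ and $f_i\equiv b$ modulo $\nu$. Thus $a\equiv b$ modulo $\alpha$ or modulo $\beta$, that is, $\alpha\vee\beta$ is $\alpha$ or $\beta$. So the congruences above $\nu$ form a chain.

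We will show that $\gamma<\nu$ for every abelian interval $\gamma<\gamma'$. This implies that $\nu$ is linear. It also gives comparability, because the interval $\gamma<\gamma\vee\nu$ is abelian whenever $\gamma\not\geq\nu$.

Suppose instead that $\gamma=\nu$ or $\gamma\not\leq\nu$, and choose $(a,b)\in\gamma'\setminus\gamma$. Below, $\equiv$ denotes congruence modulo $\gamma$. Put $X_n=\{o,p_0,\dots,p_n,q_1,\dots,q_n\}$. Let $T_n$ consist of the functions $t:X_n\to S$ that take values in a single $\gamma'$-class and satisfy
\begin{equation}\tag{$*$}
t(q_j)\equiv d\bigl(t(p_j),t(p_{j-1}),t(o)\bigr)\qquad(1\leq j\leq n).
\end{equation}
By Remark~\ref{comm}(2), applied in $S/\gamma$, this is a subalgebra of $S^{X_n}$. Let $y_i\in T_n$ be $b$ at $q_i,p_i,p_{i+1},\dots,p_n$ and $a$ elsewhere. Let $w\in T_n$ be $b$ at all the $p_j$ and $a$ elsewhere, and let $c$ list $w$ and the constant functions. Given $1=i_1<i_2<i_3<i_4=n$, map $X_n$ to $X_4$ as follows: $p_j$ goes to $p_l$, where $l$ is the number of $k$ with $i_k\leq j$; the point $q_{i_k}$ goes to $q_k$; and all other points go to $o$. This induces a homomorphism $T_4\to T_n$ that preserves $c$ and sends $y_k$ to $y_{i_k}$. Take $h:T_4\to T_n$ as in Remark~\ref{stretch}(1), and put $y=h(y_2)=h(y_3)$.

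Fix $x\in X_n$ and let $r(t)=h(t)(x)$. Choose $z\in X_4$ by Lemma~\ref{jonsson} with $\delta=0$. We claim that $r(t)\equiv t(z)$ for all $t\in T_4$. This is clear if $\gamma=\nu$. Otherwise, take $(s,s')\in\gamma\setminus\nu$. Let $\eta$ be the congruence of agreeing at $z$, and $\zeta$ that of agreeing away from $z$. The constant function $s$ stays in $T_4$ when its value at $z$ is changed to $s'$, and therefore $r\zeta\not\leq\nu$. But $[r\zeta,r\eta]=0$, since $\zeta\wedge\eta=0$. So $r\eta$ does not contain the monolith. Hence $r\eta=0$ and $r(t)=t(z)$, proving the claim.

If $x$ is $o$ or some $q_j$, the claim for $t=w$ shows that $z$ is $o$ or some $q_k$. At such a point one of $y_2,y_3$ has value $a$, so $y(x)\equiv a$. If $x=p_0$, the claim for $w$ and $y_1$ forces $z=p_0$, so $y(p_0)\equiv a$. If $x=p_n$, the claim for $w$ and $y_4$ forces $z=p_4$, so $y(p_n)\equiv b$. However, ($*$) now gives $y(p_j)\equiv y(p_{j-1})$ for all $j$, a contradiction.
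\end{proof}

We turn to sufficiency. Up to and including Proposition~\ref{bounded}, $\cv$ is a finitely generated congruence permutable variety whose finite subdirectly irreducible algebras are quasilinear. By Remark~\ref{comm}(3), their sizes are bounded by a positive integer $K$.

Let $A\in\cv$ be finite. Its linear congruences form a tree with root $1$, and they include all the $\nu_\delta$. A linear $\pi\neq1$ is meet irreducible and has $\nu_\pi=\pi$. In particular, linear congruences have index at most $K$. For linear $\pi$, put
$$
\sigma(\pi)=\pi\wedge\bigwedge\{\delta:\nu_\delta\leq\pi\},\qquad
\tau(\pi)=\pi\wedge\bigwedge\{\delta:\nu_\delta=\pi\}.
$$
Then $\sigma(1)=0$ and $[\pi,\pi]\leq\tau(\pi)$. Decompositions along trees, of the kind given in the next lemma, also underlie the decidability results of \cite{I1,I2}.

\begin{lemma}\label{tree}
Let $\pi$ be linear, and let $\pi_1,\dots,\pi_k$ be the linear congruences covered by $\pi$. Then $A/\sigma(\pi)$ is the fibre product of $A/\tau(\pi)$, $A/\sigma(\pi_1)$, \dots, $A/\sigma(\pi_k)$ over $A/\pi$.
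\end{lemma}
\begin{proof}
Label each covering pair $\gamma<\gamma'$ of congruences by its centralizer $\lambda$. Suppose that $\gamma\geq\delta$. By comparability, either $\gamma\geq\nu_\delta$ or $\gamma'\leq\nu_\delta$. In the first case $\gamma$ is linear and $\lambda=\gamma$. In the second case we claim that $\lambda=\nu_\delta$. Certainly $\lambda\geq\nu_\delta$, as $[\nu_\delta,\nu_\delta]\leq\delta$. Choose $\varepsilon\geq\gamma$ maximal with $\varepsilon\not\geq\gamma'$. It is meet irreducible, and $\lambda=\nu_\varepsilon$ by perspectivity. By comparability $\varepsilon<\nu_\delta$. Hence $[\lambda,\lambda]\leq\varepsilon\leq\nu_\delta$, and linearity of $\nu_\delta$ gives the claim.

For $\gamma\leq\pi$, let $L(\gamma)$ be the set of labels occurring between $\gamma$ and $\pi$. By the Jordan--H\"older theorem for modular lattices, these all occur along any one maximal chain. The interval from $\gamma_1\wedge\gamma_2$ to $\gamma_1$ is perspective to that from $\gamma_2$ to $\gamma_1\vee\gamma_2$, so $L(\gamma_1\wedge\gamma_2)=L(\gamma_1)\cup L(\gamma_2)$.

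Put $\sigma_0=\tau(\pi)$ and $\sigma_i=\sigma(\pi_i)$ for $i\geq1$, so that $\sigma(\pi)=\sigma_0\wedge\dots\wedge\sigma_k$. By the above, $L(\sigma_0)\subseteq\{\pi\}$, and $L(\sigma_i)$ consists of linear congruences below $\pi_i$ when $i\geq1$. These sets are pairwise disjoint. Thus no label occurs between $(\sigma_0\wedge\dots\wedge\sigma_{i-1})\vee\sigma_i$ and $\pi$, and the two are equal. By permutability and induction on $i$, for any $w_0,\dots,w_k$ in one $\pi$-class there is $w$ with $w\equiv w_i$ modulo $\sigma_i$ for all $i$. This is the assertion.
\end{proof}

Fix a system $\Sigma(x,w)$ of $r$ equations, with parameter variables $x$ and $m$ unknowns $w$, and a tuple $a$ in $A$. Given congruences $\gamma\leq\pi$, say that $\gamma$ \emph{excludes} $s\in(A/\pi)^m$ if $\Sigma(a,w)$ has no solution in $A/\gamma$ lying over $s$. Let $M$ be the size of the free algebra of $\cv$ on $K+1$ generators.

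\begin{lemma}\label{abelian}
Let $\pi$ be an abelian congruence of $A$ of index at most $K$. If $0$ excludes $s\in(A/\pi)^m$, then so does some $\gamma\leq\pi$ of index at most $KM^{rM}$.
\end{lemma}
\begin{proof}
If $s$ is not a solution in $A/\pi$, take $\gamma=\pi$. Otherwise, regard $s$ as a product of $\pi$-classes. The two sides $p_j(w)$, $q_j(w)$ of the $j$th equation map it into the same class $C_j$. Choose a zero in each class. The map $w\mapsto(p_j(w)-q_j(w))_j$ is affine on $s$, so its image is a coset in $C_1\times\dots\times C_r$, and this coset does not contain $0$. Hence there are characters $\chi_j:C_j\to\ratls/\ints$ with
$$
\sum_j\chi_j\bigl(p_j(w)-q_j(w)\bigr)\neq0\qquad\text{for all }w\in s.
$$
Let $\gamma$ consist of the pairs $(u,v)\in\pi$ such that $\chi_j(f(u))=\chi_j(f(v))$ for all $j$ and all unary polynomials $f$ with $f(u)\in C_j$. This equivalence relation is preserved by unary polynomials, so it is a congruence, and it excludes $s$.

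By affineness, $f(u)-f(v)$ does not change when the parameters of $f$ are replaced by the zeros of their classes. So at most $M$ polynomials need be considered. The image of $\chi_j$ is cyclic, and a cyclic subgroup of $C_j$ lies in a subalgebra with two generators, so $\chi_j$ takes at most $M$ values. The bound follows.
\end{proof}

\begin{propo}\label{bounded}
There is an integer $N$, depending only on $\cv$ and $\Sigma$, with the following property. If $A\in\cv$ is any algebra and $\Sigma(a,w)$ is unsolvable in $A$, then there is $h:A\to D$ in $\cv$ such that $|D|\leq N$ and $\Sigma(h(a),w)$ is unsolvable in $D$.
\end{propo}
\begin{proof}
Put $N_K=KM^{rM}$ and $N_j=N_{j+1}^{K^m}$ for $1\leq j<K$. Let $A$ be finite. We show by downward induction on $j$ that if $\pi$ is linear of index $j$ and $\sigma(\pi)$ excludes $s\in(A/\pi)^m$, then so does some $\gamma\leq\pi$ of index at most $N_j$.

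By Lemma~\ref{tree}, $s$ is excluded by $\tau(\pi)$ or by some $\sigma(\pi_i)$. In the first case, apply Lemma~\ref{abelian} to $A/\tau(\pi)$. In the second case, $\sigma(\pi_i)$ excludes each of the at most $K^m$ tuples in $(A/\pi_i)^m$ that lie over $s$. By induction, each of them is excluded by a congruence below $\pi_i$ of index at most $N_{j+1}$, and we let $\gamma$ be the meet of these congruences. The case $\pi=1$ proves the proposition for finite $A$, with $N=N_1$.

An arbitrary $A$ embeds into an ultraproduct of its finite subalgebras containing $a$. Compose this embedding with the ultraproduct of the homomorphisms already found, and apply \L o\'s's theorem.
\end{proof}

\begin{theo}\label{main}
The following are equivalent for a finitely generated variety $\cv$ with a Taylor term.
\begin{enumerate}
\item $\cv$ has enough pure injectives.
\item Every algebra in $\cv$ is a pure subalgebra of a product of finite algebras in $\cv$.
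\item $\cv$ is congruence permutable and all its finite subdirectly irreducible algebras are quasilinear.
\end{enumerate}
\end{theo}
\begin{proof}
Products of finite algebras are pure injective, so (2) implies (1). By Propositions~\ref{permutable} and~\ref{necessary}, (1) implies (3). Assume (3). For each unsolvable finite system over $A\in\cv$, choose a homomorphism as in Proposition~\ref{bounded}. The induced map from $A$ to the product of their codomains is pure.
\end{proof}

Mycielski \cite{My} asked whether every pure injective algebra is a retract of a compact Hausdorff algebra. The answer is negative in general (see \cite{T1}), but (2) gives the following.

\begin{coro}
In a finitely generated variety with a Taylor term and enough pure injectives, the pure injectives are precisely the retracts of products of finite algebras.
\end{coro}

\begin{coro}
It is decidable whether a given finite algebra of finite signature, with a Taylor term, generates a variety with enough pure injectives.
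\end{coro}
\begin{proof}
Search the free algebra on three generators for a Mal'tsev term. If there is one, use Remark~\ref{comm}(3) to decide whether the centralizers of monoliths are abelian. If they are, inspect the subdirectly irreducible members up to the computable bound on their size.
\end{proof}

\begin{coro}
Let $\cv$ be a finitely generated congruence modular variety of finite signature. If the first-order theory of its finite members is decidable, then $\cv$ has enough pure injectives. If $\cv$ is congruence distributive, the converse holds as well.
\end{coro}
\begin{proof}
By \cite{I2}, decidability has the following consequences: $\cv$ is congruence permutable and residually small; solvable congruences of finite algebras are abelian; in a subdirectly irreducible algebra, each congruence containing the centralizer $\nu$ of the monolith is comparable with all congruences; and having a nonabelian monolith passes to nontrivial quotients. If $\nu\neq1$, the cover of $\nu$ cannot be abelian over $\nu$, since it would then be solvable, hence abelian, and would centralize the monolith. So $\nu$ is linear, and \ref{main}(3) holds.

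In the distributive case there are no abelian intervals. Then \ref{main}(3) says that $\cv$ is congruence permutable and the congruences of each subdirectly irreducible algebra form a chain. By \cite{I1}, this is equivalent to decidability.
\end{proof}

\section{Presheaf categories}

Let $\cc$ be a small category. We regard the objects of $\Set^\cc$ as unary algebras, with a sort for each object of $\cc$ and an operation for each morphism, and call them presheaves. The \emph{cyclic} subobject generated by an element $t$ is denoted by $\gen t$. Unions of subobjects are subobjects.

Following \cite{CFKMR}, $\cc$ is \emph{locally linearly preordered} if, of any two morphisms with the same domain, one factors through the other. Equivalently, if $u,v$ lie in a common cyclic subobject of a presheaf, then one of them belongs to $\gen u\cap\gen v$. We relax this as follows.

\begin{defi}\label{weaklylinear}
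The category $\cc$ is \emph{weakly linear} if the following holds for every finitely presentable presheaf $T$, every finitely generated (possibly empty) subobject $A\subseteq T$, and all $u,v$ in a common cyclic subobject of $T$: some endomorphism of $T$ fixes $A$ pointwise, fixes one of $u,v$, and sends the other into $A\cup(\gen u\cap\gen v)$.
\end{defi}

The proof of necessity glues copies of $T$ along a bipartite graph. Bipartite graphs are also used in \cite{CFKMR}, following Mustafin, to obtain instability. Here we have to control all the solutions of a formula, and not only its values on the vertices.

\begin{propo}\label{graph}
If $\Set^\cc$ has enough pure injectives, then $\cc$ is weakly linear.
\end{propo}
\begin{proof}
Suppose that $T,A,u,v$ violate the definition. Put $N=A\cup(\gen u\cap\gen v)$. Considering the identity of $T$, we see that $u,v\notin N$. The sets $U=\gen u\setminus N$ and $W=\gen v\setminus N$ are disjoint.

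Let $\Gamma$ be a bipartite graph without isolated vertices. Take a copy of $T$ for each edge. Identify all the copies of $N$, the copies of $U$ belonging to edges with the same left end, and the copies of $W$ belonging to edges with the same right end. As $N$, $N\cup U$ and $N\cup W$ are subobjects, this defines a presheaf $T_\Gamma\supseteq N$ with a projection $p:T_\Gamma\to T$. An element over $U$ determines a left vertex, and an element over $W$ a right vertex, which we call its \emph{position}. Write $u_x$ and $v_y$ for the copies of $u$ and $v$ with positions $x$ and $y$.

Let $E(u',v')$ say that some homomorphism $T\to T_\Gamma$ is the identity on $A$ and sends $(u,v)$ to $(u',v')$. This is a pp-formula, independent of $\Gamma$, with the generators of $A$ as parameters. It holds for $(u_x,v_y)$ whenever $xy$ is an edge. Conversely, $E(u',v')$ implies that $u',v'$ lie in a common cyclic subobject, hence in a common copy of $T$. If they have positions on opposite sides, these positions are therefore adjacent.

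Let $y\neq y'$ be right vertices and suppose that $E(u',v_y)$ and $E(u',v_{y'})$ hold. Then $u'$ lies in the copies of $T$ belonging to two edges with different right ends, so $p(u')\in N\cup U$. Composing a homomorphism witnessing $E(u',v_y)$ with $p$, we get an endomorphism of $T$ that fixes $A$ and $v$. So $p(u')\notin N$, by assumption. Thus $u'$ has a position, which is a left vertex adjacent to $y$. The same holds with the sides exchanged.

Now let $\Gamma$ have left vertices $a_i,c_i$ and right vertices $b_i,d_i$, for $1\leq i\leq n$, and edges $a_ib_i$, $c_ib_i$, $c_id_i$, as well as $a_jd_i$ for $i<j$. For each of the four letters, add two new vertices on the opposite side, adjacent precisely to the vertices carrying that letter. Use the eight corresponding copies of $u$ and $v$ as parameters. By the previous paragraph, there is a pp-formula $P_a$ that holds for every $u_{a_i}$, and only for elements whose position is some $a_i$. There are similar formulas $P_b,P_c,P_d$. Let $\psi(s,t)$ be
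\begin{multline*}
\exists b,c,d\ \bigl(P_a(s)\wedge P_b(b)\wedge P_c(c)\wedge P_d(d)\\
\wedge E(s,b)\wedge E(c,b)\wedge E(c,d)\wedge E(t,d)\bigr).
\end{multline*}
It holds for $(u_{a_i},u_{a_j})$ whenever $i<j$. The positions of a loop and of its witnesses would form a closed walk $a_i,b_i,c_i,d_i,a_i$, and there is none. As $n$ is arbitrary, this contradicts Lemma~\ref{loop}.
\end{proof}

\begin{lemma}\label{four}
Let $\cc$ be weakly linear. Let $e_0,\dots,e_3$ be elements of one sort in a presheaf $B$, and let $u_i=fe_i$ and $v_i=ge_i$ for morphisms $f,g$ of $\cc$. Suppose that $\chi,\chi'$ are pp-formulas with parameters in $B$ and without loops in $B$, and that $\chi(u_i,u_j)$ and $\chi'(v_i,v_j)$ hold for all $i<j$. Then there are morphisms $h,k$ such that $hu_1=kv_1$ and $hu_1\neq hu_2$.
\end{lemma}
\begin{proof}
We define a finitely presentable presheaf $T$. Its generators are $e$, a tuple $c$ standing for the parameters, eight elements $p,p',q,q',r,r',s,s'$, and witnesses for the formulas below. Writing $u=fe$ and $v=ge$, its relations are the equations occurring in
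\begin{gather*}
\chi(p,u),\quad\chi(p',u),\quad\chi(u,q),\quad\chi(u,q'),\\
\chi'(r,v),\quad\chi'(r',v),\quad\chi'(v,s),\quad\chi'(v,s').
\end{gather*}
Let $A$ be generated by $c$ and the eight elements. Some endomorphism fixing $A$ sends $u$ or $v$ to an element $t\in A\cup(\gen u\cap\gen v)$. We will find $h,k$ with $hu_1=kv_1\neq hu_2=kv_2$. Since this statement is symmetric, we may assume that $t$ is the image of $u$. Let $A_0$ be generated by $c,p,q,r,r',s,s'$. Exchanging the names $p,p'$ or $q,q'$ if necessary, we may assume that $t\in A_0\cup(\gen u\cap\gen v)$. Applying the endomorphism, we see that $\chi(p',t)$ and $\chi(t,q')$ hold in $T$.

We define two homomorphisms $\varphi_1,\varphi_2:T\to B$. Both send $c$ to the parameters and
$$
p\mapsto u_0,\qquad q\mapsto u_3,\qquad r,r'\mapsto v_0,\qquad s,s'\mapsto v_3.
$$
In addition, $\varphi_1$ sends $(e,p',q')$ to $(e_1,u_0,u_2)$. It follows that $\chi(\varphi_1(t),u_2)$ holds, so we can let $\varphi_2$ send $(e,p',q')$ to $(e_2,\varphi_1(t),u_3)$. Then $\chi(\varphi_1(t),\varphi_2(t))$ holds, and therefore $\varphi_1(t)\neq\varphi_2(t)$. Since $\varphi_1$ and $\varphi_2$ agree on $A_0$, we must have $t=hu=kv$ for some $h,k$, and these are as required.
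\end{proof}

\begin{theo}\label{presheaf}
The category $\Set^\cc$ has enough pure injectives if and only if $\cc$ is weakly linear.
\end{theo}
\begin{proof}
One implication is Proposition~\ref{graph}. Let $\cc$ be weakly linear and let $K\subseteq B$ be pure essential. By Lemma~\ref{essential}(1), it suffices to reach a contradiction when $B$ is sufficiently large in terms of $\kappa=|K|+|\cc|+\aleph_0$.

Choose a separating formula for each ordered pair of distinct elements of $B$ of the same sort. There are at most $\kappa$ formulas to choose from. By the Erd\H os--Rado theorem, there is a well-ordered sequence of distinct elements $b_i$ of one sort, as long as we wish, such that all pairs $(b_i,b_j)$ with $i<j$ have the same separating formula $\psi$. Choose witnesses $w_{ij}$ for $\psi(b_i,b_j)$. If $t$ is a term over $K$ in the free and bound variables of $\psi$, write $t_{ij}$ for its value at $(b_i,b_j,w_{ij})$. Apply the Erd\H os--Rado theorem again, to sets of four indices and $2^\kappa$ colours. We obtain a subsequence, which we index by $\omega$, such that for all terms $t,t'$:
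\begin{enumerate}
\item[(a)] whether $t_{ij}=t'_{ij}$ does not depend on $i<j$;
\item[(b)] whether $t_{ij}=t_{lm}$, and if not, which formula was chosen to separate them, does not depend on $i<j<l<m$.
\end{enumerate}

Let $G\subseteq B$ be generated by $K,b_0,b_1,w_{01}$. By (a), $t_{01}\mapsto t_{ij}$ is an embedding $G\to B$ over $K$. From now on, $t_{ij}$ denotes the image of an element $t\in G$ under this embedding. The set $N=\{t\in G:t_{01}=t_{23}\}$ is a subobject containing $K$. If $t\in N$ and $i<j$, then (b) gives $t_{ij}=t_{lm}=t_{01}=t$, where $l<m$ are large.

For $u,v\in G\setminus N$, write $u\sim v$ if $\gen u\cap\gen v\not\subseteq N$. This holds whenever $u,v\in\gen e$ for some $e\in G$. Indeed, by (b), Lemma~\ref{four} applies to $e_{01},e_{23},e_{45},e_{67}$ and the separating formulas of $(u_{01},u_{23})$ and $(v_{01},v_{23})$. It gives $hu_{23}=kv_{23}$ and $hu_{23}\neq hu_{45}$, so that $hu=kv\notin N$.

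It follows that $\sim$ is an equivalence relation. For if $t\sim t'\sim t''$, we can pick $u\in\gen t\cap\gen{t'}$ and $v\in\gen{t'}\cap\gen{t''}$ outside $N$; then $u\sim v$, and so $t\sim t''$. The elements $b_0,b_1$ are not in $N$, as the $b_i$ are distinct. They are not equivalent: if $t=hb_0=kb_1$, then $t_{ij}=hb_i=kb_j$ for all $i<j$, whence $t_{01}=t_{03}=t_{23}$ and $t\in N$.

Let $P$ be the equivalence class of $b_0$. Since $t\sim ht$ whenever $ht\notin N$, both $P\cup N$ and $G\setminus P$ are subobjects. Their union is $G$ and their intersection is $N$. So there is a homomorphism $G\to B$ that sends $t$ to $t_{12}$ on $P\cup N$ and to $t$ on $G\setminus P$. It fixes $K$ and sends both $b_0$ and $b_1$ to $b_1$. Thus $b_1$ is a loop of the separating formula $\psi$, a contradiction.
\end{proof}

\begin{coro}\label{span}
Let $\Set^\cc$ have enough pure injectives, and let $f,g$ be morphisms of $\cc$ with the same domain $X$. After possibly exchanging $f$ and $g$, there is $k:X\to X$ such that $gk=g$ and $fk$ factors through $g$.
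\end{coro}
\begin{proof}
Take $T=\cc(X,-)$, $A=\emptyset$, $u=f$ and $v=g$, and use the Yoneda lemma.
\end{proof}

\begin{coro}\label{monic}
If all morphisms of $\cc$ are monic, the following are equivalent.
\begin{enumerate}
\item $\Set^\cc$ has enough pure injectives.
\item $\cc$ is locally linearly preordered.
\item Pure monomorphisms in $\Set^\cc$ are cofibrantly generated.
\end{enumerate}
\end{coro}
\begin{proof}
The morphism $k$ of Corollary~\ref{span} must be the identity, so (1) implies (2). The implications from (2) to (3) and from (3) to (1) hold for every $\cc$, by \cite[Theorem~1.2 and Corollary~1.3]{CFKMR}.
\end{proof}

\section{Examples of varieties with and without enough pure injectives}

We finish by applying the two theorems to some familiar classes of algebras. Recall that Propositions~\ref{permutable} and~\ref{necessary} apply to subvarieties, so a single finite algebra can rule out enough pure injectives in every variety containing it.

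\begin{exam}
No variety of groups that contains a finite nonabelian group has enough pure injectives. Indeed, minimal nonabelian finite groups are solvable, so the variety contains a finite subdirectly irreducible group that is solvable and not abelian. But a solvable quasilinear algebra is abelian, since its only linear congruence is $1$. As varieties of abelian groups are module categories, a locally finite variety of groups has enough pure injectives if and only if it is abelian.
\end{exam}

\begin{exam}
No nontrivial variety of lattices has enough pure injectives, because distributive lattices are not congruence permutable. Heyting algebras are congruence permutable and congruence distributive, and the congruence lattice of a finite one is dual to its underlying lattice. Hence a finitely generated variety of Heyting algebras has enough pure injectives if and only if it is generated by a chain.
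\end{exam}

\begin{exam}
A finitely generated variety of rings with identity has enough pure injectives if and only if each of its finite subdirectly irreducible members is a local ring whose radical has square zero. Here the commutator of two ideals $I,J$ is $IJ+JI$. In a local ring of this kind the centralizer of the monolith is the radical, so the ring is quasilinear. Conversely, let $R$ be quasilinear, and let $I$ be the centralizer of its monolith. Then $I^2=0$, and $R/I$ is a nonzero semisimple ring whose ideals form a chain. So it is a ring of $k\times k$ matrices over a field $F$. If $k>1$, the variety contains the ring of upper triangular $2\times2$ matrices over $F$. This ring is subdirectly irreducible and not quasilinear, as its quotient by the centralizer of the monolith is $F\times F$.

For instance, the ring $\ints/4\ints$ generates a variety with enough pure injectives, while $\ints/8\ints$ does not.
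\end{exam}

\begin{exam}
By Corollary~\ref{span}, applied to $2$ and $3$, acts over the multiplicative monoid of natural numbers do not have enough pure injectives. This strengthens the result of \cite{CFKMR} that their pure monomorphisms are not cofibrantly generated. By Corollary~\ref{monic}, acts over a cancellative monoid have enough pure injectives precisely when its principal left ideals form a chain.
\end{exam}

\begin{exam}
Let $\cc$ be the commutative monoid $\{1,f,g,0\}$, where $0$ is a zero, $f$ and $g$ are idempotent, and $fg=0$. It is not locally linearly preordered, so by \cite{CFKMR} pure monomorphisms in $\Set^\cc$ are not cofibrantly generated. Nevertheless, $\cc$ is weakly linear. To see this, let $T,A,u,v$ be as in Definition~\ref{weaklylinear}, with $u,v\in\gen e$. If the identity does not serve, we may assume that $u=fe$ and $v=ge$, with $u\notin A$ and $u\neq0e$. Put $\varepsilon(t)=gt$ if $ft=u$, and $\varepsilon(t)=t$ otherwise. No element $0t$ equals $u$, as $0u=0e\neq u$, and it follows that $\varepsilon$ commutes with $f$ and $g$. It fixes $A$ and $v$, and it sends $u$ to $0e\in\gen u\cap\gen v$. So $\Set^\cc$ has enough pure injectives.

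Now adjoin a third idempotent $h$, commuting with the others, with $fh=gh=0$. The conclusion of Corollary~\ref{span} still holds, as it does in any commutative idempotent monoid. But take $T$ to be the monoid itself, with $A=\gen h$, $u=f$ and $v=g$. The only endomorphism fixing $h$ and one of $f,g$ is the identity. So acts over this monoid with five elements do not have enough pure injectives.
\end{exam}

\end{document}
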